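\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Non-circular solutions of the Robin--Serrin problem]{Non-circular solutions of Serrin's problem with Robin boundary conditions}
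\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the overdetermined problem that characterizes the domains which are stationary, at fixed volume, for the Robin torsional rigidity or for the first Robin eigenvalue, with parameter $\be>0$. Its limits as $\be\to\infty$ and $\be\to0$ are the problems of Serrin and Alexandrov, and balls have been conjectured to be its only solutions. We show that this is false for both functionals. In the plane, for every $\be>0$ and every area larger than $\pi/(16\be^2)$, there are smooth stationary domains with any sufficiently large number of holes. In the opposite direction, we prove by an integral identity that, in every dimension, a convex stationary domain for the torsional rigidity is a ball.
\end{abstract}

\keywords{Serrin overdetermined problem, Robin boundary condition, stationary domains, symmetry breaking, integral identities}
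\subjclass[2020]{Primary 35N25, 35R35; Secondary 49Q10, 35P15}

\maketitle
\raggedbottom

\section{Introduction}

Let $\Om\subset\RR^N$, $N\ge2$, be a bounded domain with smooth boundary $\Ga$, exterior unit normal $\nu$ and mean curvature $H$ (so that $H=1/R$ for a ball $B_R$ of radius $R$). Given $\be>0$, we consider the Robin problem
\begin{equation}\label{robin}
-\De u=f(u),\quad u>0 \ \mbox{ in } \ \Om,\qquad u_\nu+\be u=0 \ \mbox{ on } \ \Ga,
\end{equation}
where
$$
f(u)=\la\,u^{q-1},\qquad q=1 \ \mbox{ or } \ q=2.
$$
If $q=1$, then $\la>0$ is a normalization and $u$ is the Robin torsion function. If $q=2$, then $\la$ is the first Robin eigenvalue. We set $F(u)=\la u^q/q$ and
$$
Q=|\na_\Ga u|^2-\be^2u^2+(N-1)\,\be H u^2-2F(u) \ \mbox{ on } \ \Ga,
$$
where $\na_\Ga$ is the tangential gradient. Up to a constant factor, $Q$ is the shape gradient of the torsional rigidity or of the eigenvalue (see \cite{BW1,BW2,BFK}). Hence $\Om$ is \emph{stationary} under a volume constraint precisely when
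\begin{equation}\label{over}
Q=\La \ \mbox{ on } \ \Ga \ \mbox{ for some } \ \La\in\RR.
\end{equation}

Problem \eqref{robin}, \eqref{over} connects two classical ones. As $\be\to\infty$, it formally requires that $u=0$ and $u_\nu$ be constant on $\Ga$, and then $\Om$ is a ball by Serrin's theorem \cite{Se,We}. As $\be\to0$, it requires that $H$ be constant, and then $\Om$ is a ball by Alexandrov's theorem \cite{Al}. For each $\be>0$, moreover, the ball is the optimal domain for both functionals \cite{Bo,Da,BG}. It is thus natural to expect that balls are the only stationary domains. For the torsion, this conjecture is recorded in \cite{BM}, where it is traced back to Bandle and Wagner. For the eigenvalue, we refer to the survey \cite{BFK}.

The main difficulty is that $u$ is not constant on $\Ga$. Magnanini, Molinarolo and Poggesi \cite{MMP} showed how to extend the integral identities of \cite{MP} to solutions with non-constant boundary values. With identities of this type, Gavitone and Molinarolo \cite{GM} obtained a partial result for $q=1$, which Barbato and Molinarolo \cite{BM} extended to the $p$-Laplacian. In the form given in \cite{BM}, with $\la=N$, it states that $\Om$ is a ball if the principal curvatures of $\Ga$ are larger than $-\be$ and, in addition,
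\begin{equation}\label{extra}
\La\ge-R_0^2-(N+1)\,\frac{R_0}{\be},\qquad R_0=\frac{N|\Om|}{|\Ga|}.
\end{equation}
Very recently, Li and Yang \cite{LY} have studied the rigidity of planar stationary domains for the torsion by means of an Airy stress function.\footnote{The precise hypotheses of \cite{LY} were not available to us. We use nothing from that preprint, and we claim no novelty for the case $N=2$ of Theorem \ref{thm:rigidity}.}

Our main result is that the conjecture fails for every $\be\in(0,\infty)$.

\begin{thm}[Non-circular stationary domains]\label{thm:main}
Let $N=2$, let $q=1$ or $q=2$, and let $\be,R>0$ satisfy $\be R>1/4$.

For every sufficiently large integer $m$, there is a bounded domain $\Om_m\subset\RR^2$ with boundary of class $C^\infty$, area $\pi R^2$ and exactly $m$ holes, in which \eqref{robin}, \eqref{over} has a solution $u\in C^\infty(\ol{\Om}_m)$.

The domain $\Om_m$ has the symmetries of a regular $m$-gon, and $|\Om_m\triangle B_R|\to0$ as $m\to\infty$.
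\end{thm}

Thus, for fixed $\be$ and fixed area, there are stationary domains of infinitely many topological types, and they accumulate in measure at the disc. Any planar symmetry or stability theorem for \eqref{robin}, \eqref{over} must therefore restrict the class of domains or the size of $\be^2|\Om|$.

Our second result shows that, for the torsion, a lower bound on the curvatures is a sufficient restriction in every dimension. No condition like \eqref{extra} is needed.

\begin{thm}[Rigidity under a curvature bound]\label{thm:rigidity}
Let $N\ge2$, $q=1$ and $\be>0$. Let $\Om\subset\RR^N$ be a bounded domain with boundary of class $C^{2,\alpha}$, whose principal curvatures satisfy
\begin{equation}\label{curv}
\min_i\kappa_i\ge-\tfrac32\,\be \quad\mbox{and}\quad \kappa_1+\dots+\kappa_{N-1}\ge-3\be \ \mbox{ on } \ \Ga.
\end{equation}
If \eqref{robin}, \eqref{over} has a solution, then $\Om$ is a ball. In particular, balls are the only convex stationary domains of class $C^{2,\alpha}$.
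\end{thm}

We do not know whether counterexamples exist when $N=2$ and $\be R\le1/4$, or when $N\ge3$.

\medskip

Let us explain the mechanism behind Theorem \ref{thm:main}. The holes of $\Om_m$ are thin slits placed along a circle $\pa B_r$, $r<R$, and separated by very narrow necks. As $m\to\infty$, they become a membrane which lets the flux of $u$ through and absorbs on both of its sides. When $\be R>1/4$, there is a radius $r$ at which this membrane is in equilibrium, and the flux across it is then non-zero.

In a neck, $u$ is close to a constant $\bar u$ and the leading part of \eqref{over} is
\begin{equation}\label{neck}
|\na_\Ga u|^2+\be\,\bar u^2H=0 .
\end{equation}
This equation has an explicit solution. Let $w=t+iy$ range in the strip $|y|<\pi/2$. Take the domain described by $z=\ell\,(w+\sinh w)$, which is bounded by two catenaries, and the harmonic function $u=\bar u+j\,t$. On the boundary we have $u_\nu=0$, $H=-1/(\ell\cosh^2t)$ and $|\na_\Ga u|=|j|/(\ell\cosh t)$. So \eqref{neck} holds if $\ell=j^2/(\be\bar u^2)$. The flux through one neck is of order $1/m$, and hence its width is of order $m^{-2}$.

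The remaining terms of \eqref{over} bend the two sides of each hole towards each other by an amount of order $m^{-2}$, which could make them cross. However, over the length of a hole a catenary opens up to a width of order $m^{-2}\log m$. This logarithm keeps the boundary embedded.

In the proof, we describe the holes by a Schwarz--Christoffel formula, in which the conditions for the boundary to close up are linear. The linearization of \eqref{neck} is then diagonal in a Fourier basis and has a one-dimensional cokernel. The Schauder--Tychonoff theorem solves \eqref{over} up to the corresponding Lagrange multiplier, and a Pohozaev identity shows that the multiplier vanishes for a suitable $r$.

Several ingredients have precedents. The domain between two catenaries was found by Hauswirth, H\'elein and Pacard \cite{HHP} for the one-phase Bernoulli problem, with a different harmonic function. It was used as a neck in the construction of water waves in \cite{DDMW}. Periodic rows of holes for the Bernoulli problem go back to \cite{BSS}. Equation \eqref{neck} is the boundary law of a potential flow with surface tension, for which exact solutions have been known since \cite{Mc}; see \cite{KTC} for its relation with hollow vortices. Finally, joining two nearby sheets by many small necks is the idea of the doubling constructions for minimal surfaces \cite{KY}.

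The paper is organized as follows. Section \ref{sec:prelim} contains the Pohozaev identity and the analysis of the membrane. Theorem \ref{thm:rigidity} is proved in Section \ref{sec:identity}, which is not needed afterwards. We construct a family of perforated discs in Section \ref{sec:domains} and estimate the solution of \eqref{robin} on them in Section \ref{sec:estimates}. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}.

\section{Notation and preliminary results}\label{sec:prelim}

We use the standard regularity theory for the Robin problem (\cite[Chapter 2]{Gr}, \cite[Section 6.7]{GT}). If $\Ga$ is of class $C^{1,1}$, then a solution of \eqref{robin} is positive on $\ol\Om$ and belongs to $W^{2,p}(\Om)$ for all $p<\infty$, hence to $C^{1,\alpha}(\ol\Om)$ for all $\alpha<1$. The corresponding estimates are local and depend on $\Ga$ only through its $C^{1,1}$ character. If $\Ga$ is of class $C^{k,\alpha}$, $k\ge2$, then $u\in C^{k,\alpha}(\ol\Om)$.

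\begin{lem}[Pohozaev identity]\label{lem:poho}
Let $\Ga$ be of class $C^{1,1}$ and let $u$ solve \eqref{robin}. For every $\La\in\RR$ we have
\begin{multline}\label{poho}
\int_\Ga(Q-\La)\lan x,\nu\ran\,dS=\\
\int_\Om\bigl\{(N-2)|\na u|^2-N\,[2F(u)+\La]\bigr\}dx+(N-1)\,\be\int_\Ga u^2dS.
\end{multline}
\end{lem}

\begin{proof}
The integrand in the volume integral is the divergence of
$$
\bigl[|\na u|^2-2F(u)-\La\bigr]x-2\lan x,\na u\ran\na u.
$$
On $\Ga$, the normal component of this field is
$$
\bigl[|\na_\Ga u|^2-\be^2u^2-2F(u)-\La\bigr]\lan x,\nu\ran+2\be u\lan x,\na_\Ga u\ran.
$$
To conclude, we apply the tangential divergence theorem to $u^2x$, which gives
$$
\int_\Ga\bigl[(N-1)u^2+2u\lan x,\na_\Ga u\ran\bigr]dS=(N-1)\int_\Ga Hu^2\lan x,\nu\ran\,dS. \qedhere
$$
\end{proof}

We now describe the planar disc with a membrane. For $0<r\le R$, we look for $\la\ge0$ and a Lipschitz function $U\ge0$ on $[0,R]$, with $\max U=1$, such that
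\begin{equation}\label{weak}
\int_0^RU'v'\,s\,ds+2\be r\,U(r)v(r)+\be R\,U(R)v(R)=\int_0^Rf(U)\,v\,s\,ds
\end{equation}
for all $v\in C^1([0,R])$. We also regard $U$ as a radial function in the plane, extended by $U(R)$ outside $B_R$. For $r<R$, \eqref{weak} means that
\begin{equation}\label{membrane}
\begin{gathered}
-\De U=f(U) \ \mbox{ in } \ B_R\setminus\pa B_r,\\
U'(r^+)-U'(r^-)=2\be\,U(r),\qquad U'(R)+\be\,U(R)=0.
\end{gathered}
\end{equation}
The bilinear form in \eqref{weak} is coercive, so there is exactly one such pair $(\la_r,U_r)$. For $q=1$, $U_r$ is a multiple of the solution with $\la=1$, and for $q=2$ it is the first eigenfunction. We have $U_r>0$ on $[0,R]$, because at a zero its one-sided derivatives would vanish, which the differential equation excludes. By uniqueness and the Ascoli--Arzel\`a theorem, $\la_r$ and $U_r$ depend continuously on $r\in(0,R]$, the latter in the uniform norm.

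In $f(U_r)$ and $F(U_r)$ we always take $\la=\la_r$. We define
\begin{equation}\label{def-b}
b(r)=-\frac{U_r'(r^-)}{U_r(r)}-\be,\qquad
\La_r=\Bigl(\frac\be R-\be^2\Bigr)U_r(R)^2-2F(U_r(R)).
\end{equation}

\begin{lem}[Equilibrium of the membrane]\label{lem:radial}
For $0<r<R$ we have
\begin{multline}\label{radial-poho}
2\pi\be\bigl[R\,U_r(R)^2+2r\,U_r(r)^2\bigr]-2\int_{B_R}[2F(U_r)+\La_r]\,dx=\\
4\pi\be r\,U_r(r)^2\,[1-2r\,b(r)].
\end{multline}
If $\be R>1/4$, there are $0<r_1<r_2<R$ such that $b$ is continuous and positive on $[r_1,r_2]$ and
\begin{equation}\label{sign}
2r_1b(r_1)<1<2r_2b(r_2).
\end{equation}
\end{lem}

\begin{proof}
Write $U=U_r$ and $G(s)=s^2[U'(s)^2+2F(U(s))+\La_r]$. We have $G'=2s\,[2F(U)+\La_r]$ for $s\ne r$, and $G(R)=\be R\,U(R)^2$. Since $U'(r^\pm)=-[b(r)\mp\be]\,U(r)$, the jump of $G$ at $r$ is $-4\be r^2b(r)U(r)^2$. Integrating $G'$ gives \eqref{radial-poho}.

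Next, we have
$$
b(r)+\be=\frac1{r\,U(r)}\int_0^rf(U)\,s\,ds,
$$
so $b$ is continuous on $(0,R]$. Taking $v=1$ in \eqref{weak} gives $b(R)=2\be$. If $q=1$, solving \eqref{membrane} gives
$$
b(r)+\be=\frac{2r\,[1+2r/R+2\be r\log(R/r)]}{2R/\be+R^2-r^2}.
$$
If $q=2$, then $b(r)+\be=\sqrt{\la_r}\,J_1(\sqrt{\la_r}\,r)/J_0(\sqrt{\la_r}\,r)$ in terms of Bessel functions, and the Rayleigh quotient of a constant gives $\la_r\le6\be/R$. In both cases $2r\,b(r)$ tends to $0$ as $r\to0$ and to $4\be R>1$ as $r\to R$. We choose $r_2<R$ with $2r_2b(r_2)>1$, and let $r_1$ be the largest $r<r_2$ with $2r\,b(r)=1/2$.
\end{proof}

\section{An integral identity and a rigidity result}\label{sec:identity}

In this section $q=1$ and $\la=N$. We use Weinberger's function
$$
P=\tfrac12|\na u|^2+u,\qquad \De P=|\na^2u+I|^2,
$$
and we treat the boundary terms as in \cite{MMP,GM}. What allows us to dispense with \eqref{extra} is the choice of the weight $2u-u_*$ below. We denote by $\na\nu$ the shape operator of $\Ga$.

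\begin{thm}[Weighted identity]\label{thm:identity}
Let $\Ga$ be of class $C^{2,\alpha}$ and let $u$ solve \eqref{robin}. Given $u_*>0$, set
\begin{equation}\label{def-p}
\La=-\be^2u_*^2-(N+1)\,u_*,\qquad p(s)=\be^2s^2+(N+1)\,s+\La.
\end{equation}
Then
\begin{multline}\label{identity}
\int_\Om(2u-u_*)\,\De P\,dx+\be\int_\Ga(u-u_*)\,p(u)\,dS\\
+\int_\Ga\bigl\{(2u-u_*)\lan(\na\nu)\na_\Ga u,\na_\Ga u\ran+\be\,(3u-u_*)|\na_\Ga u|^2\bigr\}dS\\
=\int_\Ga(Q-\La)\bigl[\lan x,\nu\ran-\be\,(2u-u_*)\bigr]dS.
\end{multline}
\end{thm}

\begin{proof}
The equation and the tangential derivative of the Robin condition give, on $\Ga$,
\begin{gather*}
u_{\nu\nu}=-N-\De_\Ga u+(N-1)\be Hu,\\
\lan\na^2u\,\na_\Ga u,\nu\ran=-\be|\na_\Ga u|^2-\lan(\na\nu)\na_\Ga u,\na_\Ga u\ran.
\end{gather*}
We insert these in $P_\nu=u_\nu u_{\nu\nu}+\lan\na^2u\,\na_\Ga u,\nu\ran+u_\nu$ and eliminate $H$ by the definition of $Q$. The result is
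\begin{equation}\label{Pnu}
P_\nu=\be u\,\De_\Ga u-\lan(\na\nu)\na_\Ga u,\na_\Ga u\ran-\be\,p(u)-\be\,(Q-\La).
\end{equation}
Testing \eqref{robin} with $1$ and with $u$ gives
$$
N|\Om|=\be\int_\Ga u\,dS,\qquad N\int_\Om u\,dx=\int_\Om|\na u|^2dx+\be\int_\Ga u^2dS.
$$
Hence \eqref{poho} can be written as
$$
-2N\int_\Om P\,dx=\int_\Ga(Q-\La)\lan x,\nu\ran\,dS+\be\int_\Ga u\,[(N-1)u+\La]\,dS.
$$
By Green's formula, we then have
\begin{multline*}
\int_\Om(2u-u_*)\De P\,dx=-2N\int_\Om P\,dx+\int_\Ga\bigl[2\be uP+(2u-u_*)P_\nu\bigr]dS=\\
\int_\Ga\bigl\{(Q-\La)\lan x,\nu\ran+\be u\,[\,|\na_\Ga u|^2+p(u)]+(2u-u_*)P_\nu\bigr\}dS.
\end{multline*}
It remains to use \eqref{Pnu} and
$$
\int_\Ga(2u-u_*)\,u\,\De_\Ga u\,dS=-\int_\Ga(4u-u_*)|\na_\Ga u|^2dS. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
We may take $\la=N$. Since $Q=\La$, \eqref{poho} and the formula for $\int_\Om u\,dx$ above give
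$$
-N\La|\Om|=(N+2)\int_\Om|\na u|^2dx+(N+1)\be\int_\Ga u^2dS>0.
$$
So $\La$ has the form \eqref{def-p} for some $u_*>0$. The polynomial $p$ increases on $(0,\infty)$ and vanishes at $u_*$. By \eqref{over} and \eqref{curv},
$$
p(2u)=|\na_\Ga u|^2+\be u^2\,[(N-1)H+3\be]+2u>0 \ \mbox{ on } \ \Ga.
$$
Thus $2u>u_*$ on $\Ga$, and also in $\Om$, because $u$ is superharmonic.

Since $3u-u_*\ge\frac32(2u-u_*)$, \eqref{curv} shows that the three integrals on the left of \eqref{identity} have non-negative integrands. Their sum is zero. Therefore $\na^2u=-I$ in $\Om$ and $u=u_*$ on $\Ga$, so $\Om$ is a ball.
\end{proof}

\section{A family of perforated discs}\label{sec:domains}

From now on $N=2$, we identify $\RR^2$ with $\CC$, and $q,\be,R,r_1,r_2$ are fixed as in Lemma \ref{lem:radial}.

\subsection{The linearized neck}
Let $\rho_0(t)=1/\cosh t$. This is the rate at which the tangent turns along the catenaries described in the Introduction. We set
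$$
\cX=L^{3/2}(\RR,\rho_0\,dt),\qquad
\cX_0=\Bigl\{\psi\in\cX:\int_\RR\psi\rho_0\,dt=\int_\RR t\,\psi\rho_0\,dt=0\Bigr\},
$$
and, for $\psi\in\cX_0$,
$$
K\psi(t)=\frac1\pi\int_\RR\psi(s)\rho_0(s)\log|\sinh(t-s)|\,ds.
$$
For $0<L\le\infty$, we define $\cL_L:\cX_0\times\RR^2\to\cX$ by
$$
\cL_L(\psi,a,\mu)=\psi+\mathbf 1_{(-L,L)}\,(K\psi-a-\mu\tanh t).
$$

We shall use the following fact twice. If $v\in L^1(\RR)\cap L^{3/2}(\RR)$ has finite first moment, then $G=v*\log|\sinh|$ satisfies
\begin{equation}\label{holder}
|G(t)-G(t')|\le c\,(\|v\|_1+\|v\|_{3/2})\,|t-t'|^{1/3} \ \mbox{ for } \ |t-t'|\le1.
\end{equation}
Indeed, $G'=\mathrm{p.v.}\,v*\coth$, the function $\coth t-1/t$ is bounded, and the Hilbert transform is bounded on $L^{3/2}(\RR)$.

\begin{lem}\label{lem:linear}
There are absolute constants $c,L_0>0$ and $c_0\ge1$ such that the following hold.
\begin{enumerate}[(i)]
\item $\frac1\pi\int_\RR\rho_0(s)\log|\sinh(t-s)|\,ds=\log\cosh t$.
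\item For $\psi\in\cX_0$,
$$
|K\psi(t)|\le c\,e^{-|t|/3}\|\psi\|_\cX,\qquad |K\psi(t)-K\psi(t')|\le c\,|t-t'|^{1/3}\|\psi\|_\cX.
$$
\item For $L\ge L_0$, the operator $\cL_L$ is invertible, its inverse depends continuously on $L$, and
$$
\|\psi\|_\cX+\int_\RR|\psi|\rho_0\,dt+\|K\psi\|_\infty+|a|+|\mu|\le c_0\,\|\cL_L(\psi,a,\mu)\|_\cX.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\tanh t=\cos\tau$ and $\tanh s=\cos\tau'$, with $\tau,\tau'\in(0,\pi)$. Then $\rho_0(t)=\sin\tau$ and $\rho_0(t)\,dt=-d\tau$. The classical expansion of $\log|\cos\tau-\cos\tau'|$ gives
\begin{equation}\label{fourier}
\log|\sinh(t-s)|=\log\cosh t-\log(2\sin\tau')-2\sum_{n\ge1}\frac{\cos n\tau\,\cos n\tau'}{n}.
\end{equation}
Since $\int_0^\pi\log(2\sin\tau')\,d\tau'=0$, the claim follows.

(ii) By the two moment conditions, we may replace the kernel of $K$ with $\log|1-e^{-2(t-s)}|$. H\"older's inequality and $\rho_0(s)\le2e^{-s}$ then give
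$$
|K\psi(t)|^3\le 2\,\|\psi\|_\cX^3\,e^{-t}\int_\RR e^{s}\,\bigl|\log|1-e^{-2s}|\bigr|^3ds,
$$
and the last integral is finite. This proves the first bound for $t\ge0$, and the case $t\le0$ is symmetric. The second bound follows from the first and \eqref{holder}.

(iii) By (ii), $K:\cX_0\to\cX$ is compact and $\cL_L$ is norm-continuous in $L\in(0,\infty]$. As $\cX_0$ has codimension $2$, the operator $\cL_\infty$ is Fredholm of index $0$. It thus suffices to show that $\cL_\infty$ is injective.

Let $\cL_\infty(\psi,a,\mu)=0$. Then $\psi$ is bounded and has an expansion $\sum_{n\ge1}\psi_n\cos n\tau$. By \eqref{fourier}, the function
$$
\sum_{n\ge1}\Bigl(1-\frac1n\Bigr)\psi_n\cos n\tau-\mu\cos\tau
$$
is constant. Hence $\mu=0$ and $\psi=\psi_1\tanh t$. The condition $\int t\psi\rho_0\,dt=0$ gives $\psi=0$, and then $a=0$.
\end{proof}

\subsection{The data}
We fix $\eta=1/(100c_0^2)$ and $\ve=3c_0\eta$, so that
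\begin{equation}\label{eta}
\eta\le\ve\le\tfrac1{10},\qquad 3\ve^2\le\tfrac12\eta.
\end{equation}
Let $M\ge1$ be a constant, to be chosen in Section \ref{sec:proof}. Let $m$ be a large integer and set $\de=2/m$. A \emph{datum} is a quadruple $(r,a,h,g)$ of the following kind.

The numbers $r\in[r_1,r_2]$ and $a\in[-\ve,\ve]$ fix the position and the size of the necks. They determine $L>0$ and a weight $\om$ on $(-L,L)$ by
\begin{equation}\label{def-L}
\de\,r\,b(r)^2\cosh L=\be\,(1+a),\qquad \om(t)=\frac{\cosh t}{\sqrt{\cosh^2L-\cosh^2t}}.
\end{equation}
The function $h$ governs the shape of the holes. It is measurable on $(-L,L)$ and satisfies
\begin{equation}\label{h}
|h|\le\eta+M\om.
\end{equation}
The function $g$ governs the outer boundary. It is measurable, even and $2\pi/m$-periodic on $\RR$, has mean zero, and satisfies $|g|\le1$.

\smallskip
\noindent\textbf{Conventions.} All statements below hold for $m$ larger than a threshold which may depend on $M$. The letter $c$ and the symbol $O(\cdot)$ refer to positive constants that are \emph{independent of $M$}, of $m$ and of the datum. Constants $c_M$ may also depend on $M$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $m\to\infty$ with $M$ fixed, uniformly in the datum and in all other variables.
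\smallskip

We have $\de/c\le e^{-L}\le c\,\de$, so $\de L=o(1)$. Write $d=L-|t|$. Since $\cosh^2L-\cosh^2t=\sinh(L-t)\sinh(L+t)$, we have
\begin{equation}\label{omega}
\frac1c\le\frac{\om(t)}{e^{-d}(1+d^{-1/2})}\le c,\qquad \frac{|\om'(t)|}{\om(t)}\le c\,\Bigl(1+\frac1d\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{omega2}
\int_0^{|t|}\om\,ds=\arcsin\frac{\sinh|t|}{\sinh L}\le c\,\om(t),\qquad \int_0^L\om\,ds=\frac\pi2.
\end{equation}
By \eqref{omega}, the function $\om$, extended by zero, satisfies $\|\om\|_{3/2}\le c$ and $\|\om\|_\cX=o(1)$.

Given a datum, let $(\psi,\hat a,\mu)$ be the solution of
\begin{equation}\label{linear}
\cL_L(\psi,\hat a,\mu)=\begin{cases}h&\mbox{for } |t|<L,\\ -1&\mbox{for } |t|\ge L,\end{cases}
\end{equation}
and set $\phi=K\psi$ and $\rho=\rho_0(1+\psi)$. The right-hand side of \eqref{linear} has norm at most $\pi^{2/3}\eta+o(1)\le3\eta$. Therefore
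\begin{equation}\label{small}
\|\psi\|_\cX+\int_\RR|\rho-\rho_0|\,dt+\|\phi\|_\infty+|\hat a|+|\mu|\le\ve.
\end{equation}
The function $\rho$ vanishes outside $(-L,L)$ and satisfies
\begin{gather}
\rho=\rho_0\,[1+\hat a+\mu\tanh t-\phi+h] \ \mbox{ on } \ (-L,L),\label{rho}\\
\int_{-L}^L\rho\,dt=\pi,\qquad\int_{-L}^Lt\,\rho\,dt=0.\label{moments}
\end{gather}
In particular,
\begin{equation}\label{rho-bounds}
\rho_0\,(\tfrac12-M\om)\le\rho\le\rho_0\,(2+M\om) \ \mbox{ on } \ (-L,L).
\end{equation}
Finally, we set $\te(t)=-\frac\pi2+\int_{-L}^t\rho\,ds$. By \eqref{small}, \eqref{rho-bounds} and Lemma \ref{lem:linear}(ii),
\begin{gather}
|\te(t)-\arcsin(\tanh t)|\le\ve \ \mbox{ for } \ |t|\le L,\label{theta}\\
\te(t)=\pm\tfrac\pi2+o(1),\quad\phi(t)=o(1) \ \mbox{ for } \ L/2\le\pm t\le L.\label{ends}
\end{gather}

\subsection{The domains}
Let $S=\{w=t+iy:|y|<\pi/2\}$. For real $s$, the function $\cosh(w-s)$ has positive real part in $S$. Using principal branches, we define a holomorphic function $\zeta$ in $S$ by
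$$
\zeta'(w)=\frac{\exp\Bigl(\frac1\pi\int_{-L}^L\rho(s)\log\cosh(w-s)\,ds\Bigr)}{\sqrt{\cosh(w-L)}\,\sqrt{\cosh(w+L)}}.
$$
Since $\rho\in L^{3/2}$, the numerator is continuous on $\ol S$. So $\zeta'$ is continuous on $\ol S$ except at the four points $\pm L\pm i\pi/2$, and $\zeta$ is continuous on $\ol S$. We normalize $\zeta$ by $\zeta(\ol w)=\ol{\zeta(w)}$ and $\re\zeta(i\pi/2)=0$.

By \eqref{moments}, $\zeta'\to1$ exponentially fast as $t\to\pm\infty$. On the upper edge of $S$ we have $\cosh(w-s)=i\sinh(t-s)$. Hence $\zeta'(t+i\pi/2)>0$ for $|t|>L$, and it follows that
$$
\im\zeta(t+i\pi/2)=\pi/2 \ \mbox{ for } \ |t|\ge L.
$$
For $|t|\le L$, we write $\gamma(t)=\zeta(t+i\pi/2)=X(t)+iY(t)$. Lemma \ref{lem:linear}(i) gives
\begin{equation}\label{gamma}
\gamma'=\om\,e^{\phi+i\te}.
\end{equation}

\begin{lem}[Embeddedness]\label{lem:embedded}
The arc $\gamma$ is one-to-one on $[-L,L]$, and $0<Y<\pi/2$ on $(-L,L)$.
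\end{lem}

\begin{proof}
By \eqref{theta}, we have $0<\pm\te<\pi$ for $1\le\pm t\le L$, and $|\te|<\pi/2$ on $[-1,1]$. By \eqref{rho-bounds}, $\te$ is strictly increasing on $[-1,1]$. So there is $t_0\in(-1,1)$ such that $\te(t_0)=0$ and $\sin\te$ has the sign of $t-t_0$. Thus $Y$ decreases strictly on $[-L,t_0]$ and increases strictly on $[t_0,L]$. In particular, $Y<\pi/2$ on $(-L,L)$.

The function $\im\zeta$ is bounded and harmonic for $0<y<\pi/2$ and vanishes for $y=0$. If $Y(t_0)\le0$, it would attain its minimum at $t_0+i\pi/2$. This is impossible, because $\pa_y\im\zeta=\re\zeta'>0$ at that point. Hence $Y>0$.

It remains to show that $X(t)-X(t_0)$ has the sign of $t-t_0$. We treat $t>t_0$; the other case is symmetric. We have
$$
X'=\om\,e^\phi\sin\Theta,\qquad\mbox{where}\quad \Theta(t)=\frac\pi2-\te(t)=\int_t^L\rho\,ds\in\Bigl(-\frac\pi2,\frac\pi2\Bigr).
$$
On $(t_0,1]$ we know that $\Theta>0$. For $t\ge1$, \eqref{rho-bounds} and \eqref{omega} give
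$$
\Theta(t)\ge e^{-L}\bigl[\tfrac12(e^d-1)-c\,M(1+d)\bigr].
$$
So there is $D$, depending on $M$ but not on $m$, such that $\Theta\ge e^{-t}/4$ on $[1,L-D]$ and $\Theta\ge-c_Me^{-L}$ on $[L-D,L]$. It follows that
$$
X'\ge e^{-L}/c \ \mbox{ on } \ [1,L-D],\qquad X'\ge-c_Me^{-L}\om \ \mbox{ on } \ [L-D,L).
$$
Thus $X$ increases strictly on $[t_0,L-D]$, while for $t\ge L-D$ we have
$$
X(t)-X(t_0)\ge e^{-L}\bigl[(L-D-1)/c-c_M\bigr].
$$
This is positive for large $m$, since $L\to\infty$.
\end{proof}

By the lemma, $\zeta$ is one-to-one on $\pa S$. Also, $\zeta(w)-w$ has finite real limits at both ends of $S$. By the argument principle, $\zeta$ maps $S$ conformally onto the region between the images of the two edges. We set
$$
z(w)=r\,e^{\de\zeta(w)},\qquad Z(t)=z(t+i\pi/2) \ \mbox{ for } \ |t|\le L.
$$
The arc $Z$ and its mirror image in the ray $\arg z=\pi/m$ bound a closed Jordan region, contained in the sector $0<\arg z<2\pi/m$. Let $E$ be the union of its $m$ rotations by multiples of $2\pi/m$, which are disjoint. Then $z$ maps $S$ conformally onto $\{|\arg z|<\pi/m\}\setminus E$.

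The boundary of $E$ is of class $C^{1,1}$. Indeed, $\te(\pm L)=\pm\pi/2$, so $Z$ meets the ray orthogonally, and the curvature $\rho\,e^{-\phi}/\om$ of $\gamma$ is bounded for each $m$ by \eqref{rho-bounds}. Since $\gamma$ has length at most $c$ and $X(0)=0$, we have $|z|=r+O(\de)$ on $E$.

For the outer boundary, let $\chi$ be the periodic function with mean zero and $\chi''=g$. It is even, and $|\chi|+|\chi'|\le c\,\de$. We set
$$
\Ga_0=\{\tilde R\,e^{\chi(\sigma)+i\sigma}:\sigma\in\RR\},
$$
where $\tilde R=R+O(\de)$ is chosen so that $\Ga_0$ encloses the area $\pi R^2+|E|$.

The \emph{domain of the datum} is the set $\Om$ obtained by removing $E$ from the interior of $\Ga_0$. It is a $C^{1,1}$ domain with $m$ holes and the symmetries of a regular $m$-gon, and
\begin{equation}\label{area}
|\Om|=\pi R^2,\qquad |\Om\triangle B_R|\le c\,\de.
\end{equation}
Its boundary $\Ga$ consists of $\Ga_0$ and $2m$ congruent copies of $Z$. Along $Z$, \eqref{gamma} gives
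\begin{equation}\label{geometry}
|Z'|=\de\,|Z|\,\om\,e^\phi,\qquad\nu=i\,e^{i\te}\frac{Z}{|Z|},\qquad H\,|Z'|=-\rho-\de\,Y'.
\end{equation}
The integral of $\om$ over $|t|\le L/2$ is $o(1)$. Hence \eqref{omega2} and \eqref{ends} imply
\begin{equation}\label{length}
|\pa E|=2m\int_{-L}^L|Z'|\,dt=4\pi r+o(1).
\end{equation}

\section{Estimates for solutions of the Robin problem}\label{sec:estimates}

Let $\Om$ be the domain of a datum, and let $(\la,u)$ be the solution of \eqref{robin} normalized by $\max u=1$. It is unique, so $u$ has the symmetries of $\Om$. Since $-\De u\ge\la u$ and $u>0$, the number $\la$ is at most the first Dirichlet eigenvalue of $B_{r_1/2}$.

We begin with a representation of $u$. Let $u_0=-\frac1{2\pi}\log|\cdot|*(f(u)\mathbf 1_\Om)$. This function has the same symmetries, and its norm in $C^{1,3/4}(\ol B_{2R})$ is at most $c$. We define
$$
n(t)=(\be u+\pa_\nu u_0)(Z(t))\,|Z'(t)|,\qquad
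V(w)=\frac1\pi\int_{-L}^Ln(s)\log|1+e^{2(w-s)}|\,ds.
$$
By \eqref{geometry}, $|n|\le c\,\de\,\om$. In particular, $A=\frac2{\pi\de}\int_{-L}^Ln\,dt$ satisfies $|A|\le c$.

\begin{lem}[Representation formula]\label{lem:repr}
There is a number $B$ with $|B|\le c$ such that, for each fixed $R'<R$,
\begin{equation}\label{outer}
u=u_0+A\log^+(|z|/r)+B+o(1) \ \mbox{ on } \ \ol\Om\cap B_{R'}.
\end{equation}
Moreover,
\begin{equation}\label{inner}
u(Z(t))=u_0(Z(t))+\frac1\pi\int_{-L}^Ln(s)\log|1-e^{2(t-s)}|\,ds+W_0(t),
\end{equation}
where $|W_0'|\le\de^2$ on $(-L,L)$.
\end{lem}

\begin{proof}
We use the variable $\xi=e^{2w}$, which maps $S$ onto the plane cut along the negative axis. A harmonic function in $S$ that is even in $y$ extends harmonically across those parts of the cut where its normal derivative vanishes. If it is bounded, its isolated singularities are removable.

We apply this first to $\re\zeta(w)-t$. It is harmonic on the $\xi$-sphere outside the segment $[-e^{2L},-e^{-2L}]$, where it equals $X(t)-t$. The maximum principle gives $|\re\zeta(w)-t|\le L+c$, and hence
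\begin{equation}\label{t-z}
\de\,t=\log(|z(w)|/r)+o(1) \ \mbox{ on } \ \ol S.
\end{equation}
Next, we have
$$
\bigl|\log|1+e^{2(w-s)}|-2(t-s)^+\bigr|\le-\log(1-e^{-2|t-s|}).
$$
The right-hand side belongs to $L^3(ds)$, and $\|n\|_1+\|n\|_{3/2}\le c\,\de$. Therefore
\begin{equation}\label{V}
V(w)=A\,\de\,t^++O(\de L)=A\log^+(|z(w)|/r)+o(1).
\end{equation}

Now let $W=(u-u_0)\circ z-V$, which is defined where $z(w)\in\ol\Om$. Both $(u-u_0)\circ z$ and $V$ are continuous, harmonic in the interior and even in $y$. On the upper edge, both have $y$-derivative $-n(t)$ for $|t|<L$ and $0$ for $|t|>L$. For the first function this follows from the Robin condition and symmetry. For the second it is the jump relation for a single layer potential. By \eqref{V}, $|W|\le c$.

By \eqref{t-z}, $W$ is thus a bounded harmonic function of $\xi$ in a disc $|\xi|<e^{2T}$, with $\de\,T=\log(R/r)+o(1)$. Let $B$ be its value at $\xi=0$. Interior estimates give
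$$
|W-B|+|\pa_tW|\le c\,e^{2(t-T)} \ \mbox{ for } \ t\le T-1.
$$
Together with \eqref{t-z} and \eqref{V}, this proves \eqref{outer}. Since $T-L\ge1/(c\,\de)$, it also proves \eqref{inner}, with $W_0(t)=W(t+i\pi/2)$.
\end{proof}

\begin{prop}[Convergence to the membrane problem]\label{prop:limit}
We have $\la=\la_r+o(1)$,
$$
u=U_r+o(1) \ \mbox{ on } \ \ol\Om,\qquad \na_\Ga u=o(1) \ \mbox{ on } \ \Ga_0,
$$
and
\begin{equation}\label{flux}
j:=\frac2\pi\int_{-L}^0n\,dt=-\de\,r\,b(r)\,U_r(r)\,[1+o(1)].
\end{equation}
\end{prop}

\begin{proof}
Take any sequence of data with $m\to\infty$. As $(\la_r,U_r)$ is continuous in $r$, it suffices to prove the claims along a subsequence. We may assume that $r,\la,A,B$ converge, and we denote their limits by the same letters. We may also assume that $u_0\to U_0$ in $C^1(\ol B_{2R})$. The function $U_0$ is radial, because $u_0$ is invariant under the rotation by $2\pi/m$. Set
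$$
U=U_0+A\log^+(|z|/r)+B.
$$

The curves $\Ga_0$ are uniformly $C^{1,1}$, converge to $\pa B_R$ in $C^1$, and stay at a fixed distance from $E$. So $u$ is bounded in $C^{1,1/2}$ on the part of $\ol\Om$ within a fixed distance from $\Ga_0$. With \eqref{outer}, this shows that $u-U\to0$ uniformly on $\ol\Om$, and in $C^1$ near $\Ga_0$. In particular, $\na_\Ga u\to0$ on $\Ga_0$. Also, $U\ge0$ has maximum $1$ on $\ol B_R$ and satisfies the Robin condition at $R$. By \eqref{area}, $-\De U_0=f(U)$ in $B_R$.

By \eqref{ends} and \eqref{geometry}, we have $\nu=\mp Z/|Z|+o(1)$ and $|Z'|=\de\,r\,\om\,[1+o(1)]$ for $L/2\le\pm t<L$. These two intervals carry all the mass of $\om$, up to $o(1)$. Hence \eqref{omega2} gives
\begin{gather*}
\frac2{\pi\de}\int_{-L}^0n\,dt\to r\,[\be U(r)+U_0'(r)],\\
\frac2{\pi\de}\int_0^Ln\,dt\to r\,[\be U(r)-U_0'(r)].
\end{gather*}
Adding the two limits, we find $A=2\be r\,U(r)$. This is the jump condition in \eqref{membrane}, so $(\la,U)=(\la_r,U_r)$ on $\ol B_R$. Since $U_0'(r)=U'(r^-)$, the first limit equals $-r\,b(r)U_r(r)$, which proves \eqref{flux}.
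\end{proof}

The next estimate says that, in the coordinate $t$, the function $u$ is almost linear along the whole neck. It is essential that its constant does not depend on $M$.

\begin{prop}[The tangential derivative on the holes]\label{prop:gradient}
For $|t|<L$ we have
$$
|(u\circ Z)'(t)-j|\le c\,\de\,\om(t).
$$
\end{prop}

\begin{proof}
Write $n=\de\,\om\,\tilde n$, where $\tilde n=(\be u+\lan\na u_0,\nu\ran)\,|Z|\,e^\phi$ along $Z$. The functions $\te$, $Z$, $\phi$ and $u\circ Z$ have norm at most $c$ in $C^{0,1/3}([-L,L])$. For $\te$ and $Z$, this follows from $\|\rho\|_{3/2}+\|\om\|_{3/2}\le c$. For $\phi$ it follows from Lemma \ref{lem:linear}(ii), and for $u\circ Z$ from \eqref{inner} and \eqref{holder}. Hence $\tilde n$ has norm at most $c$ in $C^{0,1/4}([-L,L])$.

We now differentiate \eqref{inner}. The first and last terms contribute $O(\de\,\om)$, because $|Z'|\le c\,\de\,\om$ and $\de\le c\,\om$. The derivative of $\log|1-e^{2t}|$ is $1+\coth t$. So, with $k(t)=\coth t-\operatorname{sign}t$,
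$$
(u\circ Z)'(t)=\frac2\pi\int_{-L}^tn\,ds+\frac\de\pi\,\mathrm{p.v.}\!\int_{-L}^L\om(s)\,\tilde n(s)\,k(t-s)\,ds+O(\de\,\om(t)).
$$
By \eqref{omega2}, the first term is $j+O(\de\,\om(t))$.

It remains to bound the principal value by $c\,\om(t)$. The kernel $k$ is odd, and $|k(t)|\le c\,e^{-2|t|}(1+1/|t|)$. Let $d=L-|t|$ and $\ell=\frac12\min\{d,1\}$. We split the integral into three parts and use \eqref{omega} in each.

For $|s-t|<\ell$, we have
$$
|(\om\tilde n)(s)-(\om\tilde n)(t)|\le c\,\om(t)\,(|s-t|/\ell)^{1/4}.
$$
As $k$ is odd, this part is at most $c\,\om(t)$. The part where $\ell<|s-t|<1/2$ is present only if $d<1$, and then it is at most
$$
c\int_{\{s>0,\ |s-d|>d/2\}}\frac{ds}{\sqrt s\,|s-d|}\le\frac c{\sqrt d}\le c\,\om(t).
$$
The part where $|s-t|>1/2$ is at most
$$
c\,e^{-d}\int_{-L}^Le^{-|s-t|}\bigl[1+(L-|s|)^{-1/2}\bigr]ds\le c\,e^{-d}\le c\,\om(t). \qedhere
$$
\end{proof}

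\section{Symmetry breaking}\label{sec:proof}

For $\La\in\RR$, we define on $\Ga$ the continuous function
$$
H_\La=\frac{\La+2F(u)+\be^2u^2-|\na_\Ga u|^2}{\be u^2}.
$$
It is the curvature required by \eqref{over}, since
\begin{equation}\label{QH}
Q-\La=\be u^2\,(H-H_\La).
\end{equation}

We now associate with each datum $(r,a,h,g)$ a new quadruple $(\hat r,\hat a,\hat h,\hat g)$. The number $\hat a$ was defined in \eqref{linear}. On $\Ga_0$, the formula for the curvature in polar coordinates reads
$$
g=(1+\chi'^2)\bigl[1-\tilde R\,e^\chi\sqrt{1+\chi'^2}\,H\bigr].
$$
Accordingly, we set
$$
\hat g=(1+\chi'^2)\bigl[1-\tilde R\,e^\chi\sqrt{1+\chi'^2}\,H_\La\bigr],
$$
where $\La$ is the unique number for which $\hat g$ has mean zero. With this $\La$, and in view of \eqref{geometry} and \eqref{rho}, we define on $(-L,L)$
\begin{equation}\label{def-hhat}
\cR=-(H_\La\circ Z)\,|Z'|-\de\,Y',\qquad \hat h=\frac{\cR}{\rho_0}-1-a+\phi.
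\end{equation}
Finally, we set
$$
\Pi=\be\int_\Ga u^2dS-2\int_\Om[2F(u)+\La]\,dx,
$$
and we let $\hat r$ be the point of $[r_1,r_2]$ nearest to $r+\Pi$.

\begin{lem}\label{lem:invariance}
There is a constant $c_1$, independent of $M$, such that
$$
|\hat h|\le\eta+c_1\om,\qquad \hat g=o(1),
$$
and
\begin{equation}\label{Pi}
\Pi=4\pi\be r\,U_r(r)^2\,[1-2r\,b(r)]+o(1).
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{prop:limit} and \eqref{def-b}, we have $u\ge1/c$ on $\ol\Om$ and
$$
H_{\La_r}=1/R+o(1) \ \mbox{ on } \ \Ga_0.
$$
Since $H_\La-H_{\La_r}=(\La-\La_r)/(\be u^2)$, it follows that $\La=\La_r+o(1)$ and $\hat g=o(1)$. Formula \eqref{Pi} then follows from Proposition \ref{prop:limit}, \eqref{area}, \eqref{length} and \eqref{radial-poho}.

By \eqref{gamma}, \eqref{geometry} and Proposition \ref{prop:gradient},
$$
\cR=\frac{[(u\circ Z)']^2}{\be u^2|Z'|}+O(\de\,\om)=\frac{j^2}{\be u^2\de\,|Z|}\,\frac{e^{-\phi}}{\om}+O\bigl(\de\,(1+\om)\bigr).
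$$
By \eqref{flux} and the choice \eqref{def-L} of $L$,
$$
\frac{j^2}{\be u^2\de\,|Z|}=\frac{\de\,r\,b(r)^2}{\be}\,[1+o(1)]=\frac{1+a+o(1)}{\cosh L}.
$$
Since $\cosh t/\cosh L\le\min\{1,\om\}$, we also have
$$
\frac1{\rho_0\,\om\cosh L}=\sqrt{1-\frac{\cosh^2t}{\cosh^2L}}=1+O(\om),\qquad\frac{\de\,(1+\om)}{\rho_0}\le c\,\om.
$$
Altogether,
$$
\hat h=(1+a)\,e^{-\phi}-1-a+\phi+o(1)+O(\om).
$$
As $|a|,|\phi|\le\ve$, we conclude that $|\hat h|\le3\ve^2+o(1)+c_1\om$. The claim follows from \eqref{eta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We choose $M=\max\{c_1,1\}$ and fix any sufficiently large $m$.

\smallskip
\emph{Step 1: a fixed point.} We identify $h$ with the function
$$
\tau\mapsto\frac{h(L\tau)}{\eta+M\om(L\tau)},\qquad |\tau|<1,
$$
which ranges in the unit ball of $L^\infty(-1,1)$. We do the same for $\hat h$, with the same $L=L(r,a)$. With the weak$^*$ topology for $h$ and $g$, the data then form a compact, convex and metrizable set $\mathcal D$. By \eqref{small} and Lemma \ref{lem:invariance}, the map $(r,a,h,g)\mapsto(\hat r,\hat a,\hat h,\hat g)$ sends $\mathcal D$ into itself.

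To check continuity, take a convergent sequence of data. Then $L$ converges, and the right-hand side of \eqref{linear} converges weakly in $\cX$. By Lemma \ref{lem:linear}, $\psi$ converges weakly, $\hat a$ converges, and $\phi$ and $\te$ converge uniformly. Also, $\chi$ converges in $C^1$. So the boundary curves, parametrized proportionally to arc length, converge in $C^1$ to those of the limit datum. Their curvatures are uniformly bounded by \eqref{rho-bounds}, as $m$ is fixed. Since the limit boundary is embedded, the domains are uniformly $C^{1,1}$.

The solutions $u$, suitably extended, are therefore bounded in $C^{1,1/2}$. By uniqueness, they converge in $C^1$ to the solution for the limit datum, and $\la$ converges too. The quantities $\La$, $\Pi$, $\hat g$ and $\hat h$ involve only $\la$, $u$, $\na u$, $\phi$ and first derivatives of the boundary curves. Hence they converge to those of the limit datum, the last two pointwise and boundedly, and so weakly$^*$.

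By the Schauder--Tychonoff theorem, the map has a fixed point. Let $\Om$ be its domain.

\smallskip
\emph{Step 2: the equation up to a multiplier.} Since $\hat g=g$, we have $H=H_\La$ on $\Ga_0$. Since $\hat a=a$ and $\hat h=h$, formulas \eqref{rho} and \eqref{def-hhat} give $\rho=\cR+\mu\rho_0\tanh t$. By \eqref{geometry}, this means that
\begin{equation}\label{multiplier}
(H-H_\La)\,|Z'|=-\mu\,\rho_0\tanh t \ \mbox{ along } \ Z.
\end{equation}

\smallskip
\emph{Step 3: the multiplier vanishes.} If $r=r_1$, then \eqref{Pi} and \eqref{sign} give $\Pi>0$, and so $\hat r>r$. Likewise, $r=r_2$ gives $\hat r<r$. As $\hat r=r$, we must have $r_1<r<r_2$, and hence $\Pi=0$.

By Lemma \ref{lem:poho}, $\Pi=\int_\Ga(Q-\La)\lan x,\nu\ran\,dS$. Along $Z$ we have $\lan x,\nu\ran=-|Z|\sin\te$. So \eqref{QH}, \eqref{multiplier} and symmetry give
$$
0=\Pi=2m\,\be\,\mu\int_{-L}^Lu^2\,|Z|\,\rho_0\tanh t\,\sin\te\,dt.
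$$
Here $u^2|Z|=r\,U_r(r)^2+o(1)$. Moreover, by \eqref{theta} and \eqref{eta},
$$
\int_{-L}^L\rho_0\tanh t\,\sin\te\,dt\ge\int_{-L}^L\rho_0\,\bigl(\tanh^2t-\tfrac1{10}\bigr)\,dt=\frac\pi2-\frac\pi{10}+o(1).
$$
Therefore $\mu=0$, and $H=H_\La$ almost everywhere on $\Ga$.

\smallskip
\emph{Step 4: regularity.} Since $u\in C^{1,\alpha}(\ol\Om)$ is positive, $H_\La$ is of class $C^{0,\alpha}$, and so $\Ga$ is of class $C^{2,\alpha}$. If $\Ga$ is of class $C^{k,\alpha}$ with $k\ge2$, then $u\in C^{k,\alpha}(\ol\Om)$ and $H=H_\La$ is of class $C^{k-1,\alpha}$. Thus $\Ga$ is of class $C^{k+1,\alpha}$. By induction, $\Ga$ and $u$ are smooth.

By \eqref{QH}, condition \eqref{over} holds on all of $\Ga$. The remaining properties of $\Om_m=\Om$ follow from its construction and \eqref{area}.
\end{proof}

\begin{thebibliography}{DDMW}

\bibitem[Al]{Al} A. D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. 58 (1962), 303--315.

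\bibitem[BSS]{BSS} G. R. Baker, P. G. Saffman, J. S. Sheffield, \emph{Structure of a linear array of hollow vortices of finite cross-section}, J. Fluid Mech. 74 (1976), 469--476.

\bibitem[BW1]{BW1} C. Bandle, A. Wagner, \emph{Second domain variation for problems with Robin boundary conditions}, J. Optim. Theory Appl. 167 (2015), 430--463.

\bibitem[BW2]{BW2} C. Bandle, A. Wagner, \emph{Shape Optimization: Variations of Domains and Applications}, De Gruyter, 2023.

\bibitem[BM]{BM} L. Barbato, R. Molinarolo, \emph{Serrin-type overdetermined problem for the $p$-Laplacian with Robin boundary conditions}, arXiv:2609.29393.

\bibitem[Bo]{Bo} M.-H. Bossel, \emph{Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger}, C. R. Acad. Sci. Paris S\'er. I Math. 302 (1986), 47--50.

\bibitem[BFK]{BFK} D. Bucur, P. Freitas, J. Kennedy, \emph{The Robin problem}, in: Shape Optimization and Spectral Theory (A. Henrot, ed.), De Gruyter Open, 2017, 78--119.

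\bibitem[BG]{BG} D. Bucur, A. Giacomini, \emph{The Saint-Venant inequality for the Laplace operator with Robin boundary conditions}, Milan J. Math. 83 (2015), 327--343.

\bibitem[Da]{Da} D. Daners, \emph{A Faber--Krahn inequality for Robin problems in any space dimension}, Math. Ann. 335 (2006), 767--785.

\bibitem[DDMW]{DDMW} J. D\'avila, M. del Pino, M. Musso, M. H. Wheeler, \emph{Overhanging solitary water waves}, arXiv:2409.01182.

\bibitem[GM]{GM} N. Gavitone, R. Molinarolo, \emph{On the Serrin's problem with Robin boundary conditions}, arXiv:2509.24557.

\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[Gr]{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem[HHP]{HHP} L. Hauswirth, F. H\'elein, F. Pacard, \emph{On an overdetermined elliptic problem}, Pacific J. Math. 250 (2011), 319--334.

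\bibitem[KY]{KY} N. Kapouleas, S.-D. Yang, \emph{Minimal surfaces in the three-sphere by doubling the Clifford torus}, Amer. J. Math. 132 (2010), 257--295.

\bibitem[KTC]{KTC} V. D. Kunz, S. Tanveer, D. G. Crowdy, \emph{Extension of a mathematical analogy between vortical flows without surface tension and irrotational capillary flows}, arXiv:2610.10146.

\bibitem[LY]{LY} Q. Li, H. Yang, \emph{Rigidity of stationary domains for Robin torsion in the plane}, arXiv:2611.21050.

\bibitem[MMP]{MMP} R. Magnanini, R. Molinarolo, G. Poggesi, \emph{A general integral identity with applications to a reverse Serrin problem}, J. Geom. Anal. 34 (2024).

\bibitem[MP]{MP} R. Magnanini, G. Poggesi, \emph{Serrin's problem and Alexandrov's Soap Bubble Theorem: enhanced stability via integral identities}, Indiana Univ. Math. J. 69 (2020), 1181--1205.

\bibitem[Mc]{Mc} E. B. McLeod, \emph{The explicit solution of a free boundary problem involving surface tension}, J. Rational Mech. Anal. 4 (1955), 557--567.

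\bibitem[Se]{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem[We]{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
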